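\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\PV}{\operatorname{P.V.}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
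\newcommand{\loc}{\mathrm{loc}}

\title{\bfseries Radial Symmetry and Its Failure\\ for the Regional Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine whether the Gidas--Ni--Nirenberg theorem holds for the regional
fractional Laplacian. Let $B\subset\R^N$, $N\ge2$, be the unit ball, let
$p=\frac{N+2s}{N-2s}$, and consider positive solutions of
\[
(-\Delta)^s_Bu=f(u)\qquad\text{in }B\setminus\{0\},
\]
with the Dirichlet condition ($1/2<s<1$) or the Neumann condition ($0<s<1$).
For general Lipschitz $f$ the theorem is false, even for bounded solutions of
the Dirichlet problem. It is true when $t^{-p}(f(t)+\Lambda t)$ is
nonincreasing, where $\Lambda>0$ is explicit, and no growth rate at the origin
has to be prescribed. The exponent $p$ cannot be raised, at least for the
Dirichlet problem with $N\ge4s$. Under the same condition, if $f$ is $C^2$ and
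there is no pole, Dirichlet solutions are strictly decreasing and Neumann
solutions are constant. In a half-space we prove that the equation with
$f(t)=t^q$ has no positive solution for $1\le q<p$, and that for $q=p$ all
positive solutions are radial in the sense of hyperbolic geometry.
\end{abstract}

\section{Introduction and main results}
\label{sec:introduction}

Positive solutions of semilinear equations tend to inherit the symmetries of
the domain. The model statement is due to Gidas, Ni and Nirenberg \cite{GNN}:
if $B$ is a ball and $f$ is locally Lipschitz, then every positive classical
solution of
\[
\begin{cases}
-\Delta u=f(u)&\text{in }B,\\
u=0&\text{on }\partial B,
\end{cases}
\]
is radial and decreasing. The proof is by moving planes.

This theorem is known for two of the three usual fractional Laplacians of a
domain. For the restricted operator see \cite{BLW,JarohsWeth}, and
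\cite{FallJarohs} for the overdetermined version. For the spectral operator
see \cite{CabreTan,CDDS}. Singular solutions were brought within reach of the
method by the capacity arguments of Sciunzi \cite{Sciunzi} and of Esposito,
Farina and Sciunzi \cite{EFS}, which Montoro, Punzo and Sciunzi \cite{MPS}
carried over to the restricted operator. Baratta \cite{Baratta} recently used
them in a Serrin-type problem with a non-removable pole. Hartree equations
with singular sets of zero capacity are treated in \cite{GuJevnikarYang}.

The third operator is the \emph{regional} fractional Laplacian
\[
L_\Omega u(x)=(-\Delta)^s_\Omega u(x)
:=k_{N,s}\PV\int_\Omega\frac{u(x)-u(y)}{|x-y|^{N+2s}}\dd y,
\qquad
k_{N,s}=\frac{4^ss\,\Gamma(N/2+s)}{\pi^{N/2}\Gamma(1-s)}.
\]
With the Dirichlet condition it generates the censored stable process
\cite{BBC}, and with the Neumann condition the reflected one \cite{GuanMa}.
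Its boundary regularity theory is available \cite{AFR,Fall}, and the
corresponding Sobolev inequality has been studied in half-spaces and in
bounded domains \cite{FJX,MusinaNazarov,FallTemgoua}. Both standard routes to
symmetry, however, are closed. Schwarz rearrangement in a ball can increase
the energy, as Li and Wang showed \cite{LiWang}. Moreover, $L_B$ differs from
the restricted operator by a potential whose monotonicity is the opposite of
the one that moving planes require. Radial monotonicity has been obtained for
certain linear problems with radial data \cite{ChenPengSun}. To our knowledge,
it has remained open whether positive solutions of $L_Bu=f(u)$ are radial,
already for $f(t)=t^q$ with $q>1$.

This paper answers that question. Our starting point is the treatment of the
pole in \cite[Lemmas 4.2 and 5.1]{Baratta}, which builds on \cite{MPS} and on
the local theory. It rests on two observations. The negative part of the
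reflected difference is bounded however singular $u$ is, so that the reflected
pole can be cut off at a cost that tends to zero. A symmetry position reached
before the pole forces the pole to be removable. To use this scheme for
$L_\Omega$ we add two ingredients.
\textup{(i)} Planes are replaced by spheres orthogonal to $\partial\Omega$.
We show that, in the hyperbolic metric, the potential just mentioned becomes
monotone in the favorable direction.
\textup{(ii)} Such spheres only give the monotonicity of $u$ times a weight.
We remove the weight by a maximum principle for the equation satisfied by the
radial derivative.

Reflections of the Poincar\'e ball were used for the Laplacian by Naito and
Suzuki \cite{NaitoSuzuki}. For moving spheres we refer to Li and Zhu
\cite{LiZhu} and, in the nonlocal case, to \cite{ChenLiZhang}. The Kelvin
transform was applied to the regional operator of a half-space by Frank, Jin
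and Xiong \cite{FJX}.

Let $N\ge2$, $0<s<1$, $B=B_1(0)$, and
\[
\sigma:=\frac{N-2s}{2},\qquad p:=\frac{N+2s}{N-2s},\qquad
\Lambda:=\frac{k_{N,s}|B|}{p-1}.
\]
We consider
\begin{equation}\label{eq:main}
L_Bu=f(u),\qquad u>0\qquad\text{in }B\setminus\{0\},
\end{equation}
where $f\in\Lip_{\loc}([0,\infty))$. The boundary condition is encoded in the
energy space $\V$:
\[
\text{(D)}\quad \V=H^s_0(\Omega),\ \ \tfrac12<s<1;
\qquad\qquad
\text{(N)}\quad \V=H^s(\Omega),\ \ 0<s<1.
\]
For $s\le1/2$ the two spaces coincide, so (N) is the only case to consider.
Solutions are understood as in Definition~\ref{def:solution}; near the origin
they are only required to be integrable. Our hypothesis on $f$ is the
subcriticality condition
\begin{equation}\label{eq:SC}
\tag{SC}
t\longmapsto\frac{f(t)+\Lambda t}{t^{p}}
\quad\text{is nonincreasing on }(0,\infty).
\end{equation}

\paragraph{Role of the subcriticality condition.}
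Unlike a reflection in a plane, a Kelvin transform changes the nonlinear term.
It also changes the potential, and in the ball this second change is a gain,
measured by $\Lambda$. Condition \eqref{eq:SC} guarantees that the sum of the
two effects has the right sign; see Lemma~\ref{lem:supersolution}. It holds for
$f(t)=t^q-\lambda t$ when $1\le q\le p$ and $\lambda\le\Lambda$, and so it
covers the Lane--Emden and Brezis--Nirenberg nonlinearities.

\begin{theorem}\label{thm:main}
Let $f$ satisfy \eqref{eq:SC}, and let $u$ solve \eqref{eq:main} under
\textup{(D)} or \textup{(N)}. Then $u$ is radial, and $(1-|x|^2)^\sigma u(x)$
is a strictly decreasing function of $|x|$.
\end{theorem}

When there is no pole, the weight can be removed.

\begin{theorem}\label{thm:monotone}
Let $f$ satisfy \eqref{eq:SC} and be of class $C^2$ on $(0,\infty)$. Let $u$ be
a positive solution of $L_Bu=f(u)$ in the whole of $B$.
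\begin{enumerate}[label=\textup{(\roman*)}]
\item Under \textup{(D)}, $u$ is radial and $u'(r)<0$ for $0<r<1$.
\item Under \textup{(N)}, $u$ is constant.
\end{enumerate}
\end{theorem}

\begin{corollary}[Power nonlinearities]\label{cor:powers}
Let $1<q\le p$ and $\lambda\le\Lambda$, and let $u\in\V$ be a nonnegative,
nontrivial weak solution of
\begin{equation}\label{eq:power}
L_Bu+\lambda u=u^q\qquad\text{in }B.
\end{equation}
Then $u$ is radial and strictly decreasing under \textup{(D)}, and constant
under \textup{(N)}. Moreover, with $d\mu=dx/|B|$, every $v\in H^s(B)$ satisfies
\begin{equation}\label{eq:sobolev}
\|v\|^2_{L^{p+1}(B,\mu)}-\|v\|^2_{L^2(B,\mu)}
\le\frac{2s}{N-2s}\int_B\int_B
\frac{|v(x)-v(y)|^2}{|x-y|^{N+2s}}\dd\mu(x)\dd\mu(y).
\end{equation}
\end{corollary}

In particular, the minimizers of the Sobolev quotient of \cite{FJX} in a ball
are radial. The Neumann part of the corollary is the statement conjectured by
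Lin and Ni \cite{LinNi} for the Laplacian. Here it holds in the ball at the
critical exponent in every dimension, while for the Laplacian it fails when
$N=4,5,6$ \cite{AdimurthiYadava}. The constant $\Lambda$ is asymptotically
optimal for this statement as $s\to0$; see Remark~\ref{rem:sharp}.

A restriction such as \eqref{eq:SC} cannot be avoided. Neither the constant
$\Lambda$ nor the exponent $p$ can be increased at will.

\begin{theorem}[Failure of symmetry]\label{thm:failure}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $1<q<p$. Under either \textup{(D)} or \textup{(N)}, equation
\eqref{eq:power} has a bounded, positive, nonradial solution for every
sufficiently large $\lambda$.
\item Let $1/2<s<1$, $N\ge4s$ and $\widetilde p>p$. There is an increasing
$f\in\Lip_{\loc}([0,\infty))$, with $f(0)=0$ and $t^{-\widetilde p}f(t)$
nonincreasing, such that $L_Bu=f(u)$ has a bounded, positive, nonradial
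solution in $B$ under \textup{(D)}.
\end{enumerate}
\end{theorem}

Thus the Gidas--Ni--Nirenberg theorem, in its usual generality, is false for
the regional Dirichlet problem for all $N\ge2$ and all $s\in(1/2,1)$.

Our last result concerns the half-space $H=\{x_N>0\}$, where the point at
infinity plays the part of the pole. It is a regional counterpart of the
Liouville theorems of Gidas and Spruck \cite{GidasSpruck} and of Fall and Weth
\cite{FallWeth}. Neither boundedness nor finite energy is assumed.

\begin{theorem}[The half-space]\label{thm:half}
Let $1\le q\le p$, and let $u$ be a positive solution of $L_Hu=u^q$ in $H$
under \textup{(D)} or \textup{(N)}. Then $q=p$, $u(x)\le C(1+|x|)^{2s-N}$, and
\[
u(x)=x_N^{-\sigma}\,\Phi\!\left(\frac{|x-x_0|^2}{x_N}\right)
\]
for some $x_0\in H$ and some strictly decreasing function $\Phi$.
\end{theorem}

For the existence of solutions with $q=p$ see \cite{FJX,MusinaNazarov}. We do
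not address the uniqueness of the profile $\Phi$, nor overdetermined problems
for $L_\Omega$ in general domains.

Notation and explicit formulas are gathered in
Section~\ref{sec:preliminaries}, and regularity in
Section~\ref{sec:regularity}. Section~\ref{sec:comparison} contains the
comparison principles, from which Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:moving}. Theorem~\ref{thm:monotone} and
Corollary~\ref{cor:powers} are proved in Section~\ref{sec:regular-case}, and
Theorem~\ref{thm:half} in Section~\ref{sec:half}. The examples of
Theorem~\ref{thm:failure} are constructed in Appendix~\ref{app:examples}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{The operator and its weak solutions}

Put $K(x):=k_{N,s}|x|^{-N-2s}$, $\delta(x):=\dist(x,\partial\Omega)$ and
$Dv(x,y):=v(x)-v(y)$. The energy form and the killing potential of $\Omega$
are
\[
\E_\Omega(u,v):=\frac12\int_\Omega\int_\Omega Du\,Dv\,K(x-y)\dd x\dd y,
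\qquad
\kappa_\Omega(x):=\int_{\R^N\setminus\Omega}K(x-y)\dd y .
\]
We write $\E_\Omega(v)=\E_\Omega(v,v)$, and omit the index $\Omega$ when it is
clear. The space $H^s(\Omega)$ consists of the $v\in L^2(\Omega)$ with
$\E(v)<\infty$, and $H_0^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in
it. For $s>1/2$ this closure is the kernel of the trace. Functions on $\Omega$
are extended by zero, and $L^1_s:=L^1(\R^N,(1+|x|)^{-N-2s}dx)$. With this
convention,
\begin{equation}\label{eq:killing}
L_\Omega v=(-\Delta)^sv-\kappa_\Omega v\qquad\text{in }\Omega.
\end{equation}
We shall use several times the identity
\begin{equation}\label{eq:algebra}
D(J\alpha)\,D(J\beta)=J(x)J(y)\,D\alpha\,D\beta+DJ\;D(J\alpha\beta),
\end{equation}
which holds for any three functions $J,\alpha,\beta$, as one sees by expanding
both sides.

\begin{definition}\label{def:solution}
Let $\Omega$ be $B$ or $H$, and let $\Gamma\subset\Omega$ be empty or a single
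point. A \emph{positive solution} of $L_\Omega u=f(u)$ in
$\Omega\setminus\Gamma$ is a function
$u\in L^1_s\cap C(\overline\Omega\setminus\Gamma)$, positive in
$\Omega\setminus\Gamma$, such that $\chi u\in\V$ for all
$\chi\in C_c^\infty(\R^N\setminus\Gamma)$ and
\[
\E(u,\phi)=\int_\Omega f(u)\phi\dd x
\]
for every $\phi\in\V$ whose support is a compact subset of
$\overline\Omega\setminus\Gamma$.
\end{definition}

The integral $\E(u,\phi)$ converges absolutely: write $u=\chi u+(1-\chi)u$ with
$\chi=1$ near $\supp\phi$. A solution in $B$ is also a solution in
$B\setminus\{0\}$.

\subsection{Capacity and moving-sphere framework}

\paragraph{Capacity cutoffs.}
Choose $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$.
Given $P\in\R^N$, set $\psi_\eps(x):=1-\eta((x-P)/\eps)$. By scaling,
\begin{equation}\label{eq:capacity}
\E_\Omega(\psi_\eps)\le\eps^{N-2s}\E_{\R^N}(\eta)\longrightarrow0
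\qquad\text{as }\eps\to0.
\end{equation}
This applies to boundary points as well as to interior points.

\paragraph{Inversions.}
We call a sphere $\partial B_r(z)$ \emph{admissible} if it is orthogonal to
$\partial\Omega$. This means $|z|^2=1+r^2$ if $\Omega=B$, and $z\in\partial H$
if $\Omega=H$. For such a sphere let
\[
j(x):=\frac{r^2}{|x-z|^2},\qquad x^*:=z+j(x)(x-z),\qquad J:=j^\sigma,\qquad
v^*(x):=J(x)v(x^*),
\]
and let $\Sigma:=\Omega\cap B_r(z)=\Omega\cap\{j>1\}$ be the cap. The map
$x\mapsto x^*$ is an involution with Jacobian $j^N$, and $(v^*)^*=v$. Set
$\rho(x):=(1-|x|^2)/2$ in $B$ and $\rho(x):=x_N$ in $H$. Direct computation
gives
\begin{gather}
\rho(x^*)=j(x)\rho(x),\qquad |x^*-y^*|^2=j(x)j(y)|x-y|^2,\label{eq:inversion}\\
\frac{|x-y^*|^2}{j(y)}=|x-y|^2+\frac{(r^2-|x-z|^2)(r^2-|y-z|^2)}{r^2}.
\label{eq:distance}
\end{gather}
In particular, the inversion maps $\Omega$ onto itself. It is a reflection for
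the hyperbolic metric $\rho^{-2}|dx|^2$. Note that $J^p=j^{N/2+s}$ and
$J^{p-1}=j^{2s}$. By \eqref{eq:distance},
\begin{equation}\label{eq:kernel}
0<K^*(x,y):=J(y)^pK(x-y^*)<K(x-y)\qquad\text{for }x\neq y\text{ in }\Sigma.
\end{equation}
If $w^*=-w$, the substitution $y\mapsto y^*$ shows that, for $x\in\Sigma$,
\begin{equation}\label{eq:folding}
\int_{\Omega\setminus\Sigma}w(y)K(x-y)\dd y=-\int_\Sigma w(y)K^*(x,y)\dd y .
\end{equation}
We also recall the Kelvin formula \cite[Appendix A]{RosOtonSerra}: if
$v\in L^1_s$ is of class $C^{2s+\alpha}$ near $x^*$ for some $\alpha>0$, then
\begin{equation}\label{eq:kelvin}
(-\Delta)^sv^*(x)=J(x)^p\,\bigl((-\Delta)^sv\bigr)(x^*).
\end{equation}
The infinitesimal form of this conformal covariance, for the vector field
$X:=\frac{1+|x|^2}{2}e_1-x_1x$, reads
\begin{equation}\label{eq:infinitesimal}
(-\Delta)^s\bigl(X\cdot\nabla-\sigma x_1\bigr)v
=\bigl(X\cdot\nabla-(\sigma+2s)x_1\bigr)(-\Delta)^sv .
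\end{equation}
It holds for $v\in C_c^\infty(\R^N)$, and by duality for all compactly
supported distributions.

\subsection{Explicit formulas in balls and half-spaces}

The following computation is the reason why spheres succeed where planes do
not. The potential $\kappa_B$ increases with $|x|$, but $\rho^{2s}\kappa_B$
decreases, with a definite margin.

\begin{lemma}\label{lem:kappa}
Write $\kappa_B(x)=\kappa(r)$ with $r=|x|$. On $(0,1)$ the function $\kappa'$
is positive and increasing, and
\begin{equation}\label{eq:kappa}
2sr\kappa-\rho\kappa'>2s\Lambda r .
\end{equation}
Consequently, $\rho^{2s}(\kappa-\Lambda)$ is strictly decreasing on $[0,1)$.
\end{lemma}

\begin{proof}
For $t>r$, the mean of $|x-y|^{-N-2s}$ over $|y|=t$ equals
$t^{-N-2s}\,{}_2F_1(\frac N2+s,1+s;\frac N2;\frac{r^2}{t^2})$. Integrating
term by term over $t>1$ we obtain
\[
\kappa(r)=\sum_{n\ge0}a_nr^{2n},\qquad
a_0=\frac{k_{N,s}N|B|}{2s},\qquad
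\frac{a_{n+1}}{a_n}=\frac{(n+\frac N2+s)(n+s)}{(n+\frac N2)(n+1)} .
\]
This is also Dyda's formula \cite{Dyda} for $(-\Delta)^s\one_B$. All the
$a_n$ are positive, which proves the assertion about $\kappa'$. Next,
\[
2sr\kappa-\rho\kappa'
=\sum_{n\ge0}\bigl[(n+2s)a_n-(n+1)a_{n+1}\bigr]r^{2n+1}
=\sum_{n\ge0}\frac{s\sigma}{n+N/2}\,a_nr^{2n+1}.
\]
Since $\sigma(p-1)=2s$, the first term of the last series is
$\sigma k_{N,s}|B|\,r=2s\Lambda r$. This gives \eqref{eq:kappa}. Finally,
$(\rho^{2s}(\kappa-\Lambda))'=-\rho^{2s-1}(2sr\kappa-\rho\kappa'-2s\Lambda r)$.
\end{proof}

The normalization of $K$ is such that
\begin{equation}\label{eq:marginal}
\int_{\R^{N-1}}K(y',t)\dd y'=k_{1,s}|t|^{-1-2s},
\qquad\text{whence}\qquad
\kappa_H(x)=\frac{k_{1,s}}{2s}\,x_N^{-2s}.
\end{equation}
On the half-line, for $-1<\beta<2s$,
\begin{equation}\label{eq:powers}
L_{(0,\infty)}t^\beta=k_{1,s}\,m(\beta)\,t^{\beta-2s},\qquad
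m(\beta):=\int_0^1\frac{(1-\tau^\beta)(1-\tau^{2s-1-\beta})}{(1-\tau)^{1+2s}}\dd\tau .
\end{equation}
Indeed, by homogeneity it suffices to take $t=1$, and then one substitutes
$\tau\mapsto1/\tau$ on $(1,\infty)$; see also \cite{BBC}. In particular,
$m(0)=m(2s-1)=0$.

Since $(-\Delta)^s$ commutes with derivatives, \eqref{eq:killing} yields
\begin{equation}\label{eq:derivative}
\partial_i(L_\Omega v)=L_\Omega(\partial_iv)-v\,\partial_i\kappa_\Omega
\qquad\text{in }\Omega,
\end{equation}
provided that the zero extension of $v$ and its distributional gradient belong
to $L^1_s$. Applied to $v=t^\gamma$, $0<\gamma<2s$, this gives
$(\gamma-2s)m(\gamma)=\gamma m(\gamma-1)+1$. As $m(\gamma)<0$ for
$\gamma>\max\{0,2s-1\}$, we conclude that
\begin{equation}\label{eq:barrier-constant}
m(\gamma-1)+\frac1\gamma>0\qquad\text{for }\max\{0,2s-1\}<\gamma<2s .
\end{equation}

\section{Regularity}
\label{sec:regularity}

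In this section we state the two known results that we need, and draw two
consequences. The first result is the usual bootstrap of the interior
estimates in \cite[Section 2]{RosOtonSerra}; the iteration is written out in
\cite[Lemma 3.3]{Baratta}.

\begin{lemma}\label{lem:interior}
Let $v\in L^1_s\cap L^\infty(B_1)$ solve $(-\Delta)^sv=F(x,v)$ in
$\mathcal D'(B_1)$, with $F$ bounded and Lipschitz. Then
$v\in C^\theta(B_{1/2})$ for every noninteger $\theta<1+2s$, with a bound
depending only on $N,s,\theta$ and on the norms of $v$ and $F$ just listed. If
$F$ is of class $C^2$, then $v\in C^\theta(B_{1/2})$ for every noninteger
$\theta<2+2s$.
\end{lemma}

By \eqref{eq:killing}, the lemma applies locally to our solutions with
$F(x,t)=\kappa(x)t+f(t)$. Hence the equation holds pointwise in
$\Omega\setminus\Gamma$. The second result is a special case of the main
theorems of Fall \cite{Fall}. It is not used in the proofs of
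Theorems~\ref{thm:main} and \ref{thm:half}.

\begin{proposition}[\cite{Fall}]\label{prop:fall}
Let $F\in L^\infty(B)$, and let $u\in\V$ satisfy $\E_B(u,\phi)=\int_BF\phi$ for
all $\phi\in\V$. Under \textup{(N)}, $u\in C^\gamma(\overline B)$ for every
$0<\gamma<\min\{1,2s\}$. Under \textup{(D)},
$u/\delta^{2s-1}\in C^\alpha(\overline B)$ for some $\alpha>0$.
\end{proposition}

\begin{lemma}\label{lem:variational}
Let $f\in\Lip_{\loc}([0,\infty))$ satisfy $f(0)=0$ and $|f(t)|\le C(1+t^p)$.
Let $u\in\V$ be nonnegative and nontrivial, with
$\E_B(u,\phi)=\int_Bf(u)\phi$ for all $\phi\in\V$. Then $u$ is a positive
solution in $B$ in the sense of Definition~\ref{def:solution}.
\end{lemma}

\begin{proof}
The Brezis--Kato--Moser iteration \cite{BrezisKato} gives $u\in L^\infty(B)$.
It uses only the embedding $H^s(B)\subset L^{p+1}(B)$ and the inequality
$\E(G(u))\le\E(u,g(u))$, valid for $g$ nondecreasing and Lipschitz and
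$G'=\sqrt{g'}$. Proposition~\ref{prop:fall} then gives
$u\in C(\overline B)$, and the equation holds pointwise by
Lemma~\ref{lem:interior}. At an interior zero we would have $Lu<0=f(0)$, so
$u>0$ in $B$.
\end{proof}

\begin{lemma}\label{lem:gradient}
Let $u$ be a radial positive solution in $B$, and set $h:=-u'$. Then
$h\in L^1(0,1)$, and there is $\gamma_0>\max\{0,2s-1\}$ such that, near $r=1$,
\[
h\ge-C\delta^{\gamma_0-1}\quad\text{under \textup{(D)}},\qquad
|h|\le C\delta^{\gamma_0-1}\quad\text{under \textup{(N)}}.
\]
\end{lemma}

\begin{proof}
Let $b$ be the boundary value of $u$, and $v:=(u-b)\one_B$. Under (D) put
$\beta:=2s-1$. Under (N) fix $\beta$ with $\max\{0,2s-1\}<\beta<\min\{1,2s\}$.
By Proposition~\ref{prop:fall}, $|v|\le C\delta^\beta$. Since $L$ annihilates
constants, $(-\Delta)^sv=\kappa v+f(b+v)$ in $B$.

For $x\in B$ close to the boundary, let $d:=\delta(x)/2$ and
$v_d(\xi):=d^{-\beta}v(x+d\xi)$. Then $|v_d(\xi)|\le C(1+|\xi|)^\beta$ with
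$\beta<2s$, and
\[
(-\Delta)^sv_d=d^{2s}\kappa(x+d\xi)\,v_d+d^{2s-\beta}f(b+d^\beta v_d)
\qquad\text{in }B_1.
\]
The right-hand side is bounded and Lipschitz as a function of $(\xi,v_d)$,
uniformly in $x$. By Lemma~\ref{lem:interior}, $v_d$ is bounded in
$C^{1,s}(B_{1/2})$. Hence $|h|\le C\delta^{\beta-1}$. This proves the
integrability of $h$, and the claim under (N).

Under (D) we have $u=a\delta^\beta+O(\delta^{\beta+\alpha})$ with a constant
$a\ge0$. The function $v_d(\xi)-a(\delta(x+d\xi)/d)^\beta$ is then
$O(d^\alpha)$ in $L^\infty(B_{1/2})$ and bounded in $C^{1,s}(B_{1/2})$. By
interpolation, its gradient is $O(d^{\alpha'})$ with
$\alpha'=\alpha s/(1+s)$. Therefore
$h=a\beta\delta^{\beta-1}+O(\delta^{\beta+\alpha'-1})$, and we take
$\gamma_0:=\beta+\alpha'$.
\end{proof}

\section{Comparison principles}
\label{sec:comparison}

The ball and the half-space are treated together.

\begin{assumption}\label{ass:standing}
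In this section and the next, $u$ is a positive solution under \textup{(D)} or
\textup{(N)} in one of the following settings:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Omega=B$, $\Gamma=\{0\}$, and $f$ satisfies \eqref{eq:SC};
\item $\Omega=H$, $\Gamma=\emptyset$, and $f(t)=t^q$ with $1\le q\le p$.
\end{enumerate}
In setting \textup{(b)} only the inequality $N>2s$ is used, so we also allow
$N=1$ and $s<1/2$.
\end{assumption}

Fix an admissible sphere. Let $P$ be the reflected pole, that is, $P=0^*$ in
setting (a) and $P=z$ in setting (b). In both cases $P\in B_r(z)$, while
$\Gamma\cap\overline{B_r(z)}=\emptyset$. Thus $u$ is bounded in $\Sigma$. The
function $u^*$ has the integrability, continuity and local energy properties
of Definition~\ref{def:solution}, with $\{P\}$ in place of $\Gamma$. In setting
(b), its integrability near $P$ follows from $u\in L^1_s$. We set
\[
w:=u^*-u,\qquad\text{so that}\qquad w^*=-w .
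\]
We first show that $u^*$ is a supersolution in the cap.

\begin{lemma}\label{lem:supersolution}
Let $V(x):=j(x)^{2s}\kappa(x^*)-\kappa(x)$ and $G:=J^pf(u^*/J)+Vu^*$. Then
$Lu^*=G$ pointwise in $\Omega\setminus\{P\}$, and
\begin{equation}\label{eq:weak-reflected}
\E(u^*,\phi)=\int_\Omega G\phi\dd x
\end{equation}
for every bounded $\phi\in\V$ with compact support in
$\overline\Omega\setminus\{P\}$. Moreover,
\begin{equation}\label{eq:super}
G\ge f(u^*)\qquad\text{in }\Sigma\setminus\{P\},
\end{equation}
and the inequality is everywhere strict unless $\Omega=H$ and $q=p$.
\end{lemma}

\begin{proof}
The pointwise equation follows from \eqref{eq:killing} and \eqref{eq:kelvin}.
The same two formulas, applied to $\one_\Omega$, give $LJ=VJ$ in $\Omega$.

Let $\phi$ be as in the statement. Then $\phi^*$ is a test function for the
equation of $u$. We change variables by the inversion, using
\eqref{eq:inversion}, and then apply \eqref{eq:algebra} with $\alpha=u^*/J$
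and $\beta=\phi/J$. This gives
\[
\int_\Omega J^pf(u^*/J)\,\phi\dd x=\E(u,\phi^*)
=\E(u^*,\phi)-\E(J,\zeta),\qquad \zeta:=\frac{u^*\phi}{J}.
\]
The last form converges absolutely because the other two do. By the symmetry
of $K$,
\[
\E(J,\zeta)=\lim_{\eps\to0}\int_\Omega\zeta(x)
\int_{\Omega\setminus B_\eps(x)}\bigl(J(x)-J(y)\bigr)K(x-y)\dd y\dd x .
\]
The function $\zeta$ is bounded with compact support, $J$ is smooth near that
support, and $J\in L^1_s$. The linear part of $J$ at $x$ cancels on
$B_{\delta(x)}(x)\setminus B_\eps(x)$. Hence the inner integral is bounded by
$C(1+\delta(x)^{-s})$, uniformly in $\eps$. By dominated convergence,
$\E(J,\zeta)=\int\zeta\,LJ=\int Vu^*\phi$. This proves
\eqref{eq:weak-reflected}, also when $\phi$ does not vanish on
$\partial\Omega$.

In setting (b) we have $V=0$ by \eqref{eq:marginal} and \eqref{eq:inversion}.
Thus $G=J^{p-q}(u^*)^q$, and $J>1$ in $\Sigma$. In setting (a), let
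$x\in\Sigma$. Then $\rho(x^*)=j(x)\rho(x)>\rho(x)$, that is, $|x^*|<|x|$. By
Lemma~\ref{lem:kappa},
$j(x)^{2s}(\kappa(x^*)-\Lambda)>\kappa(x)-\Lambda$, which means
$V>\Lambda(J^{p-1}-1)$. Therefore
\[
G>J^p\Bigl(f(u^*/J)+\Lambda\frac{u^*}{J}\Bigr)-\Lambda u^*\ge f(u^*),
\]
where the last step uses \eqref{eq:SC} and $J>1$.
\end{proof}

The next lemma adapts \cite[Lemma 4.2]{Baratta} to the regional form.

\begin{lemma}[Weak comparison principle]\label{lem:weak}
For every $M>0$ there is $m_0>0$, depending only on $N,s,f,M$, with the
following property. If $u\le M$ in $\Sigma$ and
$|\{x\in\Sigma:w(x)<0\}|\le m_0$, then $w\ge0$ in $\Sigma\setminus\{P\}$.
\end{lemma}

\begin{proof}
Let $g:=\one_\Sigma\max\{-w,0\}$. On $\{g>0\}$ we have $0\le u^*<u\le M$.
Hence $0\le g\le M$, whatever the behavior of $u^*$ at $P$. Let $\psi=\psi_\eps$
be the cutoff centered at $P$, with $\eps$ small.

\smallskip
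\noindent\emph{Step 1: $g\psi$ belongs to $\V$.}
The energy of $g\psi$ on $\Sigma\times\Sigma$ is finite, since $\psi$ vanishes
near $P$. It remains to show that $g(x)^2K(x-y)$ is integrable over
$x\in\Sigma$, $y\in\Omega\setminus\Sigma$. As $g$ is bounded and $\Sigma$ has
finite measure, only pairs with $|x-y|$ small matter. For these, the points
$x,y,y^*$ lie in a thin neighborhood $T$ of the sphere, and
$w\in H^s(\Omega\cap T)$. We have $w(y)w(y^*)\le0$, so $0$ lies between $w(y)$
and $w(y^*)$. Also $|x-y^*|\le|x-y|$, by \eqref{eq:distance} applied to the
pair $(x,y^*)$. Thus
\[
w(x)^2K(x-y)\le|w(x)-w(y)|^2K(x-y)+|w(x)-w(y^*)|^2K(x-y^*),
\]
and the right-hand side is integrable. Hence $g\psi\in H^s(\Omega)$. Under (D)
its trace vanishes, because $0\le g\psi\le u$. It follows that
$\phi:=g\psi^2$ can be used both in the equation of $u$ and in
\eqref{eq:weak-reflected}.

\smallskip
\noindent\emph{Step 2: the energy inequality.}
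Let $\ell$ be the Lipschitz constant of $f$ on $[0,M]$. By
Lemma~\ref{lem:supersolution},
\begin{equation}\label{eq:tested}
-\E(w,\phi)\le\int_\Sigma\bigl(f(u)-f(u^*)\bigr)\phi\dd x
\le\ell\,\|g\psi\|_{L^2}^2 .
\end{equation}
Identity \eqref{eq:algebra} with $J=g$ and $\alpha=\beta=\psi$ shows that
$\E(g,\phi)$ converges absolutely and that
\begin{equation}\label{eq:cutoff-error}
\E(g\psi)\le\E(g,\phi)+M^2\E(\psi).
\end{equation}
The function $w+g$ equals $w^+$ in $\Sigma$ and $w$ outside $\Sigma$, and it
vanishes wherever $\phi\ne0$. Therefore
\[
-D(w+g)\,D\phi=\phi(x)(w+g)(y)+\phi(y)(w+g)(x).
\]
The two terms are never nonzero at the same time, so each is integrable
against $K(x-y)$. Using \eqref{eq:folding} and \eqref{eq:kernel}, we get
\[
-\E(w+g,\phi)=\int_\Sigma\int_\Sigma\phi(x)
\Bigl[w^+(y)\bigl(K(x-y)-K^*(x,y)\bigr)+g(y)K^*(x,y)\Bigr]\dd y\dd x\ge0 .
\]
Thus $\E(g,\phi)\le-\E(w,\phi)$. Together with \eqref{eq:tested},
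\eqref{eq:cutoff-error} and \eqref{eq:capacity}, this yields
\begin{equation}\label{eq:energy}
\E(g\psi)\le\ell\,\|g\psi\|_{L^2}^2+CM^2\eps^{N-2s}.
\end{equation}

\smallskip
\noindent\emph{Step 3: use of the small measure.}
There is $c_0=c_0(N)>0$ such that $|\Omega\cap B_t(x)|\ge c_0t^N$ for
$x\in\Omega$ and $t\le1$. Let $m_0\le c_0/2$, and define $t$ by
$c_0t^N=2m_0$. For every $x\in\Omega$, the function $g$ vanishes on a subset
of $\Omega\cap B_t(x)$ of measure at least $m_0$. Hence
\[
\E(g\psi)\ge\int_\Omega(g\psi)^2(x)\int_{\Omega\cap\{g=0\}}K(x-y)\dd y\dd x
\ge c\,m_0^{-2s/N}\|g\psi\|_{L^2}^2 .
\]
Fix $m_0$ so that $c\,m_0^{-2s/N}\ge\ell+1$. Then \eqref{eq:energy} gives
$\|g\psi_\eps\|_{L^2}^2\le CM^2\eps^{N-2s}$. Letting $\eps\to0$ we obtain $g=0$
a.e., and the lemma follows by continuity.
\end{proof}

\begin{lemma}[Strong maximum principle]\label{lem:strong}
Suppose that $w\ge0$ in $\Sigma\setminus\{P\}$. Then either $w>0$ in
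$\Sigma\setminus\{P\}$, or else $\Omega=H$, $q=p$ and $w\equiv0$.
\end{lemma}

\begin{proof}
Let $w(x)=0$ at some $x\in\Sigma\setminus\{P\}$. Then $f(u(x))=f(u^*(x))$, and
Lemma~\ref{lem:supersolution} and \eqref{eq:folding} give
\[
0\le G(x)-f(u^*(x))=Lw(x)
=-\int_\Sigma w(y)\bigl(K(x-y)-K^*(x,y)\bigr)\dd y\le0 .
\]
So equality holds in \eqref{eq:super} at $x$, which forces $\Omega=H$ and
$q=p$. By \eqref{eq:kernel}, $w=0$ in $\Sigma$, and hence in $\Omega$.
\end{proof}

\section{The moving sphere argument}
\label{sec:moving}

We now let the radius $r$ vary in $(0,\infty)$. In the ball we fix a unit
vector $e$ and take the center $z=\sqrt{1+r^2}\,e$. In the half-space we keep
the center $z\in\partial H$ fixed. We write $\Sigma_r$, $w_r$, $P_r$ for the
corresponding objects. The caps increase with $r$; in the ball,
\[
\Sigma_r=\bigl\{x\in B:\ 2\sqrt{1+r^2}\;x\cdot e>1+|x|^2\bigr\}.
\]
Define
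\[
\bar r:=\sup\bigl\{R\ge0:\ w_r\ge0\text{ in }\Sigma_r\setminus\{P_r\}
\text{ for all }0<r<R\bigr\}.
\]

\begin{proposition}[Start and continuation]\label{prop:continuation}
We have $\bar r>0$. If $\bar r<\infty$, then $\Omega=H$, $q=p$ and
$w_{\bar r}\equiv0$.
\end{proposition}

\begin{proof}
The function $u$ is bounded in $\Sigma_1$, and $|\Sigma_r|\to0$ as $r\to0$.
Lemma~\ref{lem:weak} therefore gives $\bar r>0$.

Let $\bar r<\infty$. Every $x\in\Sigma_{\bar r}\setminus\{P_{\bar r}\}$ belongs
to $\Sigma_r\setminus\{P_r\}$ for $r$ close to $\bar r$, and
$w_r(x)\to w_{\bar r}(x)$ as $r\to\bar r$. Hence $w_{\bar r}\ge0$ in
$\Sigma_{\bar r}\setminus\{P_{\bar r}\}$. Suppose that this inequality is
strict. Then, by dominated convergence,
\[
|\{x\in\Sigma_r:w_r(x)<0\}|\longrightarrow0\qquad\text{as }r\to\bar r .
\]
Lemma~\ref{lem:weak}, with $M=\sup_{\Sigma_{\bar r+1}}u$, shows that $w_r\ge0$
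in $\Sigma_r\setminus\{P_r\}$ for all $r$ near $\bar r$. This contradicts the
definition of $\bar r$. So the second alternative of Lemma~\ref{lem:strong}
holds.
\end{proof}

By \eqref{eq:inversion}, the function $U:=\rho^\sigma u$ satisfies
\begin{equation}\label{eq:U}
U(x^*)-U(x)=\rho(x)^\sigma w(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:continuation} and Lemma~\ref{lem:strong}, we have
$w_r>0$ in $\Sigma_r\setminus\{P_r\}$ for every $e$ and every $r>0$.

Let $x\in B$ with $x\cdot e>0$. For large $r$ we have
$x\in\Sigma_r\setminus\{P_r\}$. As $r\to\infty$, $J(x)\to1$ and
$x^*\to x-2(x\cdot e)e\neq0$. Hence
\[
u(x)\le u\bigl(x-2(x\cdot e)e\bigr).
\]
If $y\ne x$ and $|y|=|x|$, the choice $e=(x-y)/|x-y|$ gives $u(x)\le u(y)$.
Thus $u$ is radial.

Let $0<t_1<t_2<1$, and choose $r$ with
$\sqrt{1+r^2}=(1+t_1t_2)/(t_1+t_2)$. Then $(t_2e)^*=t_1e$ and
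$t_2e\in\Sigma_r\setminus\{P_r\}$. By \eqref{eq:U}, $U(t_1e)>U(t_2e)$.
\end{proof}

\section{The case without a pole}
\label{sec:regular-case}

Here $\Omega=B$, and $r$ denotes the radial variable. As in the theorem of
Casten--Holland and Matano on stable solutions \cite{CastenHolland,Matano}, we
study the equation of the derivative of $u$. Theorem~\ref{thm:main} takes the
place of stability, by providing a positive supersolution.

Let $\mathcal C$ be the class of functions $h\in L^1(0,1)$ that are locally
$C^{2s+\alpha}$ in $(0,1)$ for some $\alpha>0$. For $h\in\mathcal C$ define
$L_1h$ and $\M h$ by
\[
L\Bigl(h(|x|)\frac{x_1}{|x|}\Bigr)=(L_1h)(|x|)\frac{x_1}{|x|},
\qquad
\M h(r):=L_1h(r)+\kappa'(r)\int_r^1h(t)\dd t .
\]
The last term has the wrong sign for a maximum principle. It is, however,
dominated by the kernel of $L_1$.

\begin{lemma}\label{lem:cooperative}
Let $h\in\mathcal C$ be nonnegative and not identically zero. If $h(r)=0$ for
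some $r\in(0,1)$, then $\M h(r)<0$.
\end{lemma}

\begin{proof}
The integrand defining $L_1h(r)$ has constant sign near $re_1$, so the
integral converges absolutely. In polar coordinates,
\[
\M h(r)=-\int_0^1h(t)\bigl[k(r,t)-\kappa'(r)\one_{\{t>r\}}\bigr]\dd t,
\qquad
k(r,t):=\int_{\partial B_t}\frac{y_1}{t}\,K(re_1-y)\dd S(y).
\]
Pairing $y$ with its reflection in $\{y_1=0\}$ shows that $k(r,t)>0$. For
$t>r$, the divergence theorem gives $k(r,t)=\partial_1\kappa_{B_t}(re_1)$.
Since $\kappa_{B_t}(x)=t^{-2s}\kappa(|x|/t)$, Lemma~\ref{lem:kappa} yields
\[
k(r,t)=t^{-1-2s}\kappa'(r/t)>\kappa'(r)\qquad\text{for }r<t<1 .
\]
Thus the bracket is positive for all $t\ne r$.
\end{proof}

The two endpoints are controlled by the following barrier.

\begin{lemma}\label{lem:barrier}
Let $\max\{0,2s-1\}<\gamma<\min\{1,2s\}$. Let $Y\in C^\infty(0,1)$ be positive,
with $Y=1$ on $(0,\frac14)$ and $Y=(1-r)^{\gamma-1}$ on $(\frac34,1)$. Then
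$\M Y/Y\to+\infty$ both as $r\to0$ and as $r\to1$.
\end{lemma}

\begin{proof}
As $r\to0$, the region $|y|\ge1/4$ gives a bounded contribution to $L_1Y(r)$.
In the remaining region we substitute $y=r\xi$, and find
\[
r^{2s}\M Y(r)\ge r^{2s}L_1Y(r)\longrightarrow
\int_{\R^N}\Bigl(1-\frac{\xi_1}{|\xi|}\Bigr)K(e_1-\xi)\dd\xi>0 .
\]
Now let $d:=1-r\to0$, and substitute $y=e_1+d\xi$. The rescaled balls increase
to $\{\xi_1<0\}$. The functions $d^{1-\gamma}Y(|y|)\,y_1/|y|$, extended by
zero, converge to $(-\xi_1)^{\gamma-1}\one_{\{\xi_1<0\}}$ in $L^1_{\loc}$, and
in $C^2$ near $\xi=-e_1$. Since $Y\le C\delta^{\gamma-1}$, their $L^1$ norms on
$\{|\xi|<R\}$ are at most $CR^{N+\gamma-1}$, so the tails are uniformly small.
By \eqref{eq:marginal} and \eqref{eq:powers},
\[
d^{1+2s-\gamma}L_1Y(r)\longrightarrow k_{1,s}\,m(\gamma-1).
\]
The same substitution in $\kappa'(r)=k(r,1)$ gives
$d^{1+2s}\kappa'(r)\to k_{1,s}$. Moreover, $\int_r^1Y=d^\gamma/\gamma$. Hence
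\[
d^{2s}\,\frac{\M Y(r)}{Y(r)}\longrightarrow
k_{1,s}\Bigl(m(\gamma-1)+\frac1\gamma\Bigr),
\]
and this limit is positive by \eqref{eq:barrier-constant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
By Theorem~\ref{thm:main}, $u$ is radial. Set
\[
h:=-u',\qquad c:=f'(u),\qquad
Z:=\rho h+\sigma ru=-\rho^{1-\sigma}(\rho^\sigma u)' .
\]
The function $c$ is bounded, and $Z\ge0$ by Theorem~\ref{thm:main}. By
Lemmas~\ref{lem:interior} and \ref{lem:gradient}, $h$ and $Z$ belong to
$\mathcal C$, and $h(r)\to0$ as $r\to0$.

\smallskip
\noindent\emph{Step 1: the equation for $h$.}
The function $v:=(u-u(1))\one_B$ belongs to $W^{1,1}(\R^N)$. It satisfies
$Lv=f(u)$, $v(r)=\int_r^1h$ and $\partial_1v=-h\,x_1/r$. Formula
\eqref{eq:derivative} therefore gives
\begin{equation}\label{eq:h}
\M h=ch\qquad\text{in }(0,1).
\end{equation}

\smallskip
\noindent\emph{Step 2: $Z$ is a strict supersolution.}
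The field $X$ in \eqref{eq:infinitesimal} satisfies $X\cdot x=\rho x_1$. In
particular it is tangent to $\partial B$, so that, in $\mathcal D'(\R^N)$,
\[
(X\cdot\nabla-\sigma x_1)(u\one_B)=-Z\,\frac{x_1}{r}\,\one_B .
\]
In $B$ we have $(-\Delta)^s(u\one_B)=\kappa u+f(u)$. From
\eqref{eq:infinitesimal} and \eqref{eq:killing} we get
\[
L_1Z+\kappa Z=-\rho\bigl(\kappa u+f(u)\bigr)'+(\sigma+2s)r\bigl(\kappa u+f(u)\bigr).
\]
Since $\sigma+2s=\sigma p$, this can be rewritten as
\[
L_1Z-cZ=\sigma r\bigl(pf(u)-uf'(u)\bigr)+(2sr\kappa-\rho\kappa')u .
\]
Differentiating \eqref{eq:SC} gives $\sigma(pf(t)-tf'(t))\ge-2s\Lambda t$. As
$Z\ge0$, we have $\M Z\ge L_1Z$. By \eqref{eq:kappa},
\begin{equation}\label{eq:Z}
\M Z-cZ\ge(2sr\kappa-\rho\kappa'-2s\Lambda r)\,u>0\qquad\text{in }(0,1).
\end{equation}

\smallskip
\noindent\emph{Step 3: comparison.}
Let $\gamma_0$ be as in Lemma~\ref{lem:gradient}, and let $Y$ be as in
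Lemma~\ref{lem:barrier} with $\gamma<\gamma_0$. The function $\M Y-cY$ is
positive outside a compact subinterval of $(0,1)$, and bounded on it. By
\eqref{eq:Z}, for $A$ large the function $W:=Y+AZ$ satisfies
\[
\M W-cW>0,\qquad W\ge Y>0\qquad\text{in }(0,1).
\]
The negative part of $h/W$ tends to zero at both endpoints. If $h$ were
negative somewhere, $h/W$ would attain a negative minimum $-\theta$ at some
$r_0\in(0,1)$. Then $h+\theta W\ge0$, with equality at $r_0$, while
\eqref{eq:h} gives
\[
\M(h+\theta W)(r_0)=\theta(\M W-cW)(r_0)>0 .
\]
This contradicts Lemma~\ref{lem:cooperative}. Hence $h\ge0$.

Under (N), Lemma~\ref{lem:gradient} allows us to repeat the argument with $-h$.
So $h\equiv0$, and $u$ is constant. Under (D), $h\not\equiv0$ because $u$ is
positive and vanishes on $\partial B$. Then \eqref{eq:h} and
Lemma~\ref{lem:cooperative} show that $h$ has no zero in $(0,1)$.
\end{proof}

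\begin{proof}[Proof of Corollary~\ref{cor:powers}]
The first assertion follows from Lemma~\ref{lem:variational} and
Theorem~\ref{thm:monotone}. For $1<q<p$, the compactness of the embedding
$H^s(B)\subset L^{q+1}(B)$ provides a nonnegative minimizer in $H^s(B)$ of
\begin{equation}\label{eq:quotient}
\frac{\E_B(v)+\lambda\|v\|_{L^2(B)}^2}{\|v\|_{L^{q+1}(B)}^2},
\qquad\text{with }\lambda=\Lambda .
\end{equation}
A multiple of it solves \eqref{eq:power} under (N), so it is constant.
Therefore
\[
\E_B(v)\ge\Lambda|B|\bigl(\|v\|_{L^{q+1}(B,\mu)}^2-\|v\|_{L^2(B,\mu)}^2\bigr)
\qquad\text{for all }v\in H^s(B).
\]
Letting $q\uparrow p$ and inserting the value of $\Lambda$ gives
\eqref{eq:sobolev}.
\end{proof}

\begin{remark}\label{rem:sharp}
\textup{Let $\nu:=\E_B(x_1)/\|x_1\|_{L^2(B)}^2$. If $(q-1)\lambda>\nu$, then
$1+\eps x_1$ gives a smaller value than $1$ in \eqref{eq:quotient} for small
$\eps$. So, for every $\lambda>\nu/(p-1)$, equation \eqref{eq:power} has a
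nonconstant positive solution under (N) when $q<p$ is close to $p$. On the
other hand, as $s\to0$,
\[
\frac{\nu}{(p-1)\Lambda}
=\frac{N+2}{2N|B|^2}\int_B\int_B|x-y|^{2-N-2s}\dd x\dd y\longrightarrow1,
\]
because $\int_B|x-y|^{2-N}\dd y=\frac{|B|}{2}\bigl(N-(N-2)|x|^2\bigr)$ for
$x\in B$.}
\end{remark}

\section{The half-space case}
\label{sec:half}

Let $u$ be as in Assumption~\ref{ass:standing}(b), and let $\bar r(z)$ be the
critical radius for the center $z\in\partial H$. If $\bar r(z)=\infty$, we may
apply the inequality $w_r\ge0$ with $r^2=t_1t_2$ for any $0<t_1<t_2$. This
shows that
\begin{equation}\label{eq:rays}
t\longmapsto t^\sigma u(z+t\omega)\quad\text{is nondecreasing for every unit
vector }\omega\in H.
\end{equation}
We also have a bound in the opposite direction. For $\phi\in C_c^\infty(H)$,
identity \eqref{eq:algebra} with $J=u$ and $\alpha=\beta=\phi/u$ gives Picone's
inequality
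\[
\int_Hu^{q-1}\phi^2\dd x=\E(u,\phi^2/u)\le\E(\phi).
\]
Taking for $\phi$ the dilations of a fixed function, we obtain
\begin{equation}\label{eq:picone}
\inf_{B_R(2Re_N)}u^{q-1}\le CR^{-2s}\qquad\text{for all }R>0.
\end{equation}
For subcritical exponents these two facts are incompatible. This way of
concluding goes back to the method of scaling spheres of Dai and Qin
\cite{DaiQin}.

\begin{lemma}\label{lem:subcritical}
Let $N\ge1$ and $N>2s$. If $1\le q<p$, there is no positive solution of
$L_Hu=u^q$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:continuation} gives $\bar r(0)=\infty$. By
\eqref{eq:rays}, $u\ge cR^{-\sigma}$ in $B_R(2Re_N)$ for $R\ge1$, where
$c=\inf_{B_1(2e_N)}u>0$. Since $\sigma(q-1)<2s$, this contradicts
\eqref{eq:picone} for large $R$.
\end{proof}

At the critical exponent we have to rule out one-dimensional solutions.

\begin{lemma}\label{lem:stops}
Let $N\ge2$ and $q=p$. Then $\bar r(z)<\infty$ for some $z\in\partial H$.
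\end{lemma}

\begin{proof}
Suppose that $\bar r\equiv\infty$. Every hyperplane orthogonal to $\partial H$
is a limit of admissible spheres, with the caps on either side. As in the
proof of Theorem~\ref{thm:main}, $u$ is symmetric with respect to all these
hyperplanes. Hence $u(x)=v(x_N)$.

Test the equation with $\phi(x_N)\chi(x')$, where
$\chi\in C_c^\infty(\R^{N-1})$ has integral one. Restrict the double integral
to $|x_N-y_N|>\eps$, integrate in $x'$ and $y'$ by \eqref{eq:marginal}, and let
$\eps\to0$. We find that $v$ is a positive solution of
$L_{(0,\infty)}v=v^p$, with the same boundary condition. If $s<1/2$, then
$p<\frac{1+2s}{1-2s}$, and this contradicts Lemma~\ref{lem:subcritical} in
dimension one.

Let $s\ge1/2$. By \eqref{eq:rays} and \eqref{eq:picone},
$v(R)\le3^\sigma\inf_{(R,3R)}v\le CR^{-\sigma}$. Since $v$ is continuous on
$[0,\infty)$, it is bounded and tends to zero at infinity. Put $\beta:=0$ under
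(N) and $\beta:=2s-1$ under (D). Let $\phi(t):=t^\beta\eta(t)$, where $\eta$ is
a smooth nonnegative cutoff equal to $1$ on $[0,1]$. Then $\phi\in\V$, and
$m(\beta)=0$ implies
\[
|L_{(0,\infty)}\phi(t)|\le C(1+t)^{-1-2s}.
\]
With $\phi_R:=\phi(\cdot/R)$ we have $\E(v,\phi_R)=\int v\,L\phi_R$. Under (N)
this follows by truncating the kernel, since $\phi$ is smooth and constant near
$0$. Under (D) the same argument applies to functions $v$ that vanish near
$0$, and the general case follows from the density of $C_c^\infty$ in $H_0^s$.
Therefore
\[
\int_0^Rv^pt^\beta\dd t\le R^\beta\int_0^\infty v\,L\phi_R\dd t
\le CR^{\beta+1-2s}\int_0^\infty\frac{v(Rt)}{(1+t)^{1+2s}}\dd t .
\]
Here $\beta+1-2s\le0$, and the last integral tends to zero as $R\to\infty$.
Hence $v\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By Lemma~\ref{lem:subcritical}, $q=p$. By Lemma~\ref{lem:stops} and
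Proposition~\ref{prop:continuation}, $u=u^*$ for some admissible sphere. This
symmetry removes the pole at infinity: $u$ is bounded near the center of the
sphere, so
\[
u(x)\le C(1+|x|)^{-2\sigma}.
\]
Consequently, the sets $\{U\ge t\}$, $t>0$, are compact subsets of $H$, where
$U=x_N^\sigma u$. Let $x_0$ be a maximum point of $U$.

Fix any $z\in\partial H$. The decay of $u$ excludes \eqref{eq:rays}. Hence
$\bar r=\bar r(z)$ is finite and $w_{\bar r}\equiv0$. If $w_r\equiv0$ for some
$r<\bar r$, then $U$ would be invariant under two concentric inversions, hence
under a nontrivial dilation about $z$. This is impossible by the compactness
just noted. By Lemma~\ref{lem:strong} and \eqref{eq:U},
\begin{equation}\label{eq:strict}
U(x^*)>U(x)\qquad\text{for }x\in\Sigma_r,\quad0<r<\bar r .
\end{equation}
So $U$ has no maximum point in $\Sigma_{\bar r}$. By symmetry, it has none
outside $\overline{\Sigma_{\bar r}}$ either. Therefore $\bar r(z)=|x_0-z|$.

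We have shown that $U$ is invariant under the inversion in every admissible
sphere through $x_0$. Map $H$ onto $B$ by a M\"obius transformation sending
$x_0$ to $0$. These inversions become the reflections in all the hyperplanes
through $0$ that miss the image of $\infty$. Such hyperplanes form a dense
family. By continuity, $U$ depends only on the hyperbolic distance to $x_0$,
that is, on $|x-x_0|^2/x_N$. Finally, take for $z$ the projection of $x_0$ on
$\partial H$. Then \eqref{eq:strict} says that $U$ is strictly increasing along
the segment from $z$ to $x_0$. Hence $\Phi$ is strictly decreasing.
\end{proof}

\appendix
\section{Positive solutions that are not radial}
\label{app:examples}

We prove Theorem~\ref{thm:failure}. For $\phi$ compactly supported in $H$,
\begin{equation}\label{eq:attractive}
\E_H(\phi)=\E_{\R^N}(\phi)-\int_H\kappa_H\phi^2\dd x .
\end{equation}
Thus the boundary attracts concentrated functions, even under (D). This effect
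is behind the results of \cite{FJX,LiWang}. Radial functions cannot profit
from it, because they can concentrate only at the origin.

Fix $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on
$B_{1/4}$, and put $\chi_R:=\chi(\cdot/R)$. We have
$\int(D\chi_R)^2K(x-y)\dd y\le CR^{-2s}$ for all $x$, and
$\kappa_{B_R}\le CR^{-2s}$ on $B_{R/2}$. Hence
\begin{equation}\label{eq:localization}
\E_{\R^N}(\chi_Rv)^{1/2}\le\E_{B_R}(v)^{1/2}+CR^{-s}\|v\|_{L^2(B_R)}
\qquad\text{for }v\in H^s(B_R).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:failure}\textup{(i)}]
Let
\[
I_\Omega(v):=\frac{\E_\Omega(v)+\|v\|_{L^2(\Omega)}^2}{\|v\|_{L^{q+1}(\Omega)}^2},
\qquad I_\infty:=\inf_{H^s(\R^N)\setminus\{0\}}I_{\R^N}.
\]
The infimum is attained by a positive solution $Q$ of $(-\Delta)^sQ+Q=Q^q$ with
$Q(x)\le C(1+|x|)^{-N-2s}$; see \cite{FQT,FLS}.

\smallskip
\noindent\emph{Step 1: a competitor near the boundary.}
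By \eqref{eq:algebra} with $J=Q$ and $\alpha=\beta=\chi_d$,
\[
\E_{\R^N}(\chi_dQ)+\|\chi_dQ\|_{L^2}^2
=\int\chi_d^2Q^{q+1}+\frac12\iint Q(x)Q(y)(D\chi_d)^2K(x-y)\dd x\dd y .
\]
Where $D\chi_d\neq0$, one of the points $x,y$ lies outside $B_{d/4}$. The
double integral is therefore $O(d^{-N-4s})$ as $d\to\infty$. The same bound
holds for $\int_{|x|>d/4}Q^{q+1}$. Hence
$I_{\R^N}(\chi_dQ)\le I_\infty+Cd^{-N-4s}$. Let
$\phi:=(\chi_dQ)(\cdot-de_N)$. By \eqref{eq:attractive} and
\eqref{eq:marginal},
\[
I_H(\phi)\le I_\infty+Cd^{-N-4s}-cd^{-2s}.
\]
Fix $d$ so large that $I_H(\phi)<I_\infty$. For large $R$ we have
$\supp\phi\subset B_R(Re_N)\subset H$. Thus the infimum of $I_{B_R}$, over
either $H_0^s(B_R)$ or $H^s(B_R)$, is at most $I_H(\phi)$.

\smallskip
\noindent\emph{Step 2: radial functions.}
Let $R$ be large, and let $v\in H^s(B_R)$ be radial with
$\E_{B_R}(v)+\|v\|_{L^2}^2=1$. For $x\in B_R$, the set
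$T_x:=B_R\cap B_1(x)$ is convex, has diameter at most $2$, and contains a ball
of radius $1/2$. So the embeddings $H^s(T_x)\subset L^{q+1}(T_x)$ have a
uniform constant. If $|x|\ge R/4$, then, since $N\ge2$, there are at least $cR$
pairwise disjoint rotated copies of $T_x$. Hence
$\|v\|_{H^s(T_x)}^2\le C/R$. Covering $B_R\setminus B_{R/4}$ by such sets with
bounded overlap, we get
\[
\int_{B_R\setminus B_{R/4}}|v|^{q+1}
\le C\sum_x\|v\|_{H^s(T_x)}^{q+1}\le CR^{-(q-1)/2}.
\]
By \eqref{eq:localization}, $I_\infty\|\chi_Rv\|_{L^{q+1}}^2\le1+CR^{-s}$. It
follows that $I_{B_R}(v)\ge I_\infty-o(1)$ as $R\to\infty$, uniformly over
radial $v$.

\smallskip
Since $q<p$, the quotient $I_{B_R}$ has a nonnegative minimizer $v$ in the
energy space. By the two steps, $v$ is not radial when $R$ is large. After
multiplication by a constant, it solves $L_{B_R}v+v=v^q$. Then
$u(x):=R^{2s/(q-1)}v(Rx)$ solves \eqref{eq:power} with $\lambda=R^{2s}$. It is
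bounded and positive by Lemma~\ref{lem:variational}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}\textup{(ii)}]
Let $S$ be the best constant in $S\|v\|_{L^{p+1}}^2\le\E_{\R^N}(v)$, and put
$A:=S^{-(p+1)/2}/(p+1)$. For $N\ge4s$, the infimum of
$\E_H(\phi)/\|\phi\|_{L^{p+1}}^2$ over $C_c^\infty(H)$ is strictly less than
$S$ \cite{FJX}. This also follows from \eqref{eq:attractive} and the
Brezis--Nirenberg estimate of \cite{ServadeiValdinoci}. So there is a
nonnegative Lipschitz function $\phi$, compactly supported in $H$, with
\[
\E_H(\phi)\le1,\qquad \frac1{p+1}\int\phi^{p+1}>A .
\]
Let $F(t):=\int_0^t\min\{\xi^{p+\tau},\xi^{p-\tau}\}\dd\xi$, where
$0<\tau<\min\{\widetilde p-p,\,p-1\}$ is so small that $\int F(\phi)>A$. Set
$F_\eps(t):=\eps^{-N}F(\eps^\sigma t)$. Since $\sigma(p+1)=N$,
\begin{equation}\label{eq:F}
F_\eps(t)\le\min\Bigl\{\frac{t^{p+1}}{p+1},\ \eps^{\sigma\tau}t^{p+1+\tau}\Bigr\}.
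\end{equation}
For $s>1/2$, $\E_B^{1/2}$ is an equivalent norm on $H_0^s(B)$. As $F_\eps$ has
subcritical growth, $\int_BF_\eps(v^+)$ attains its maximum on
$\{v\in H_0^s(B):\E_B(v)\le1\}$ at some $u_\eps\ge0$ with $\E_B(u_\eps)=1$. For
small $\eps$, the function $\eps^{-\sigma}\phi((x+e_N)/\eps)$ is a competitor.
Hence
\begin{equation}\label{eq:level}
\int_BF_\eps(u_\eps)\ge\int F(\phi)>A .
\end{equation}
The maximizer solves $L_Bu_\eps=f(u_\eps)$, where $f$ is a positive multiple of
$F_\eps'$. This $f$ has all the required properties, and $u_\eps$ is bounded and
positive by Lemma~\ref{lem:variational}.

Suppose that $u_\eps$ is radial along a sequence $\eps\to0$. Fix
$0<a<1/4$. The radial profiles are bounded in $H^s(a,1)$, hence in
$L^\infty(a,1)$. By \eqref{eq:F}, $\int_{B\setminus B_a}F_\eps(u_\eps)\to0$.
Along a subsequence, $u_\eps\to u_0$ weakly in $H^s(B)$ and strongly in
$L^2(B)$, and $\limsup\E_B(u_\eps-u_0)\le1$. Applying \eqref{eq:localization}
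with $R=1$ to $u_\eps-u_0$, we obtain
\[
\limsup_{\eps\to0}\|u_\eps\|_{L^{p+1}(B_a)}\le S^{-1/2}+\|u_0\|_{L^{p+1}(B_a)} .
\]
Using \eqref{eq:F} again and letting $a\to0$, we find
$\limsup\int_BF_\eps(u_\eps)\le A$. This contradicts \eqref{eq:level}. Hence
$u_\eps$ is not radial for small $\eps$.
\end{proof}

\end{document}
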